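\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}~}
\newcommand{\D}{\mathcal D}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ind}[1]{1_{#1}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\lval}{\underline{\mathsf{Val}}}
\newcommand{\uval}{\overline{\mathsf{Val}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\hel}{\operatorname{hel}}
\newcommand{\mis}{\operatorname{mis}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\Ot}{O_\theta}
\newcommand{\Om}{\Omega_\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\hV}{\widehat V}
\newcommand{\hW}{\widehat W}

\title{The Value Problem for Multiple-Environment\\ Stochastic Games with Private Information}
\author{Claude}
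\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study concurrent stochastic games whose transition probabilities depend on a
hidden environment, drawn once from a finite set. States and actions are public,
and each player holds arbitrary private information about the environment.
Multiple-environment Markov decision processes (MEMDPs) are the special case with
one uninformed player and no opponent.

We show that hidden information can be eliminated from these games. From a game
and a precision $\eps$, we construct a complete-information game of exponential
size whose value is within $\eps$ of the original value, simultaneously for all
prefix-independent Borel objectives. It follows that the value of a parity
objective can be approximated in exponential space. The same bound holds for the
lower and the upper value when every environment has its own parity objective.
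No assumption of ergodicity, absorption or revelation is needed.
\end{abstract}

\section{Introduction}

A multiple-environment Markov decision process (MEMDP) is a finite family of MDPs
on a common state space~\cite{RS14}. One member of the family, the environment, is
selected before the execution starts, and the controller must perform well without
being told which. This is one of the few forms of partial information for which
quantitative infinite-horizon questions can be answered. In general partially
observable MDPs, even the optimal probability of reaching a target cannot be
approximated~\cite{MHC03}.

An MEMDP has no opponent. In many applications, however, the controller faces an
agent that acts in every round and that knows more about the environment, or knows
something different. We therefore consider \emph{multiple-environment games}. Two
players choose actions simultaneously, the environment determines the distribution
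of the next state, and each player is initially given some private information
about the environment. In game theory these are known as stochastic games with
incomplete information on both sides. They combine stochastic games with the
repeated games of Aumann and Maschler~\cite{AM95}. The \emph{gap problem} asks to
approximate the probability with which a player can guarantee an objective.

As an illustration, take the puzzle from~\cite{CDRS25} in which one card of a deck
has been duplicated and must be identified by sampling. Add a second player, tell
one player the suit of the duplicate and the other its rank, and let them bet
against each other between draws. A good bet uses what the bettor knows, but bets
are public and betray this knowledge. Each player thus decides how fast the secret
leaks, and can make the leak arbitrarily slow by letting the betting frequencies
depend on the secret only slightly. In an MEMDP, by contrast, a step reveals either
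nothing or an amount of information that is bounded below in terms of the model.

For MEMDPs, almost-sure winning is PSPACE-complete~\cite{VJJ23,SVJ24}. Chatterjee,
Doyen, Raskin and Sankur~\cite{CDRS25} proved the same for limit-sure parity, and
solved the gap problem in double exponential space. Bordais and Raskin~\cite{BR26}
lowered this to exponential space. Reachability values are also approximable in
posterior-deterministic POMDPs~\cite{FGKPV26}. With an opponent, approximation
algorithms exist for turn-based games with several reachability
objectives~\cite{ACKWW20}, and for long-run averages in symmetric-information games
that forget their initial belief~\cite{CLSZ26}. With private information, long-run
values have been studied under restrictions on the transitions, as in recursive
games~\cite{RV00}, absorbing games~\cite{Zil24}, and games with a single
state~\cite{AM95,KLS25}. We know of no earlier algorithm for the value of
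multiple-environment parity games, even when only one player is informed.

In this paper we solve the gap problem for the whole class. We prove that
\begin{itemize}
\item[$(a)$] every multiple-environment game is approximated within $\eps$ by a
complete-information game of exponential size, which is the same for all
prefix-independent Borel objectives (Theorem~\ref{thm:main});
\item[$(b)$] the gap problem for parity objectives is in EXPSPACE, also when the
objective depends on the environment (Theorem~\ref{thm:gap}).
\end{itemize}
The bound in $(b)$ is the one obtained in~\cite{BR26} for a single uninformed
player with probabilities in binary. With environment-dependent payoffs the lower
and upper values may differ~\cite{KLS25}, and we approximate both.

The main step shows that slow leaks are useless. Both players can be restricted,
at a cost of $\eps$, to releasing information in pieces taken from a finite set
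that does not depend on the round (Theorem~\ref{thm:lattice}). The idea of
suppressing small revelations before discretizing beliefs is due to
Ziliotto~\cite{Zil24}, who applied it to games with one non-absorbing state. With
several states, a small leak can be profitably correlated with the next state. We
control this effect at a single pair of beliefs where the approximation is worst,
by a pigeonhole argument over the states and a coupling of the two games. The use
of a penalized pair is borrowed from the doubling of variables in the theory of
viscosity solutions~\cite{CIL92}. Once the players cannot leak slowly, beliefs can
be rounded, for reasons similar to those in~\cite{CDRS25,BR26}.

Thus the approximability of MEMDPs survives an opponent, simultaneous moves, and
private information on both sides. Our algorithm computes values and does not
output strategies, and we do not claim that its complexity is optimal.

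\section{Definitions}

We write $\D(S)$ for the set of probability distributions on a finite set $S$.
Products and square roots of vectors are taken coordinatewise, and $\one$ is the
all-ones vector. We put $|x|=\sum_e|x_e|$, $\|x\|=\max_e|x_e|$, and
$\osc(x)=\max_e x_e-\min_e x_e$. The indicator of an event $F$ is $\ind F$.

\subsection{Multiple-Environment Games}

A \emph{game} over a finite set $E$ of $m$ environments is a tuple
$G=\langle Q,A,B,C,(\delta_e)_{e\in E},\sim_1,\sim_2\rangle$. Here $Q$ is a finite
set of states, $A$ and $B$ are the finite action sets of players~1 and~2, $C$ is a
finite set of \emph{colors}, and $\delta_e:Q\times A\times B\to\D(C\times Q)$ is
the transition function of environment~$e$. The equivalence relation $\sim_k$ on
$E$ describes what player~$k$ knows. Its classes are the \emph{types} of
player~$k$, and a vector is \emph{$k$-measurable} if it is constant on each type.
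Correlated random private signals are modelled by making them part of the
environment.

We write $\delta(q,a,b)(c,q')$ for the vector
$(\delta_e(q,a,b)(c,q'))_{e\in E}$. The \emph{separation} of $G$ is the least
nonzero difference between two entries of such a vector, or $1$ if there is none.
A game is \emph{symmetric} if each player has a single type, and has
\emph{complete information} if $m=1$. An MEMDP is a symmetric game with $|B|=1$.

\myparagraph{Histories and Strategies}
In state $q$, the players simultaneously choose $a$ and $b$, then $(c,q')$ is
drawn from $\delta_e(q,a,b)$, and $a,b,c,q'$ become public. A \emph{history} is an
initial state followed by finitely many such tuples. A \emph{strategy} of player~1
is a family $\sigma=(\sigma_e)_{e\in E}$ of maps from histories to $\D(A)$ with
$\sigma_e=\sigma_f$ whenever $e\sim_1f$. Strategies $\tau$ of player~2 are defined
likewise. By Kuhn's theorem, allowing a player to draw and remember private random
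variables adds no power. We write $\pr^{\sigma,\tau}_{q,e}$ for the law of the play
from $q$ in environment~$e$.

\myparagraph{Objectives}
An \emph{objective} is a Borel set $\varphi\subseteq C^\omega$. It is
\emph{prefix-independent} if $c\rho\in\varphi\Leftrightarrow\rho\in\varphi$ for all
$c\in C$ and $\rho\in C^\omega$. A \emph{parity} objective assigns an integer
priority to each color, and requires that the largest priority seen infinitely
often be even. Reachability and safety are encoded with sink states.

\subsection{Values}

Given objectives $(\varphi_e)_{e\in E}$ and \emph{weights}
$w\in\mathbb R_{\ge0}^E$, the \emph{lower value} is
\[
\lval_G(q,w)=\sup_\sigma\inf_\tau\sum_{e\in E}w_e\,\pr^{\sigma,\tau}_{q,e}(\varphi_e).
\]
The \emph{upper value} $\uval_G(q,w)$ is obtained by exchanging $\sup$ and $\inf$.
We write $\Val_G(q,w)$ when the two coincide. Weights with $|w|=1$ are called
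priors or beliefs. The \emph{worst-case value} is
$\sup_\sigma\inf_\tau\min_e\pr^{\sigma,\tau}_{q,e}(\varphi_e)$. For MEMDPs this is
the value studied in~\cite{RS14,CDRS25}. Until Section~\ref{sec:hidden}, all
environments have the same objective $\varphi$.

\begin{lemma}\label{lem:basic}
As functions of $w$, the lower and upper values lie in $[0,|w|]$ and are positively
homogeneous, nondecreasing, and $1$-Lipschitz for $|\cdot|$. The map
$Z\mapsto\lval_G(q,wZ)$ is convex on nonnegative $2$-measurable vectors.
\end{lemma}

\begin{proof}
The payoff is linear in $w$ with coefficients in $[0,1]$. For fixed $\sigma$, each
type of player~2 optimizes separately, so the infimum over $\tau$ is linear in $Z$.
A supremum of linear functions is convex.
\end{proof}

\myparagraph{Decision Problems}
The \emph{gap problem} for one of these values takes a game, a state, a prior if
needed, parity objectives, and rationals $\alpha$ and $\eps>0$, with all numbers in
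binary. The answer must be \textsf{Yes} if the value is at least $\alpha$, and
\textsf{No} if it is below $\alpha-\eps$. Otherwise it is unconstrained.

\myparagraph{Results}
Section~\ref{sec:det} shows that the value exists for a common objective.
Section~\ref{sec:private} approximates any game by a symmetric one.
Section~\ref{sec:gap} approximates symmetric games by complete-information games,
reduces environment-dependent objectives to a common one, and gives the algorithm.

\section{Determinacy}\label{sec:det}

This section provides two tools. The first is the theorem of Martin~\cite{Mar98},
extended to stochastic games by Maitra and Sudderth~\cite{MS98}. We recall its
proof because we need the following exact form.

A \emph{tree game} is a finitely branching tree without leaves, whose nodes belong
to player~1, player~2, or chance, together with a Borel payoff $f$ from branches to
$[0,1]$. Given numbers on the children of a node, their \emph{aggregate} is the
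maximum, the minimum, or the expectation, according to the owner of the node.

\begin{theorem}[\cite{Mar98,MS98}]\label{thm:martin}
Every tree game has a value $v$. For each $\eps>0$ there is a map $t$ from nodes to
$[0,1]$ such that $t(\mathrm{root})\ge v-\eps$, each $t(h)$ is at most the aggregate
of $t$ over the children of $h$, and $\limsup_n t(h_n)\le f(h_0h_1\dots)$ on every
branch.
\end{theorem}

\begin{proof}
For a rational $s\in(0,1]$, Prover and Refuter play from the position
$(\mathrm{root},s)$. At $(h,x)$, Prover labels the children of $h$ by rationals in
$[0,1]$ with aggregate at least $x$, and Refuter moves to a child with a positive
label. Prover wins if the limsup of the labels visited is at most $f$. This Borel
game is determined.

A winning strategy of Prover defines a map $t$ with $t(\mathrm{root})=s$ and the
last two properties, where $t=0$ on nodes that cannot be reached. Player~1
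guarantees $s$ by moving to children that maximize $t$.

Suppose that Refuter has a winning strategy. We attach to the nodes $h$, from the
root down, a number $x(h)$ and a play of this strategy ending in $(h,x(h))$. For a
child $h'$ of $h$, let $u(h')$ be the infimum of its labels over the moves that
Refuter answers with $h'$, or $1$ if there is no such move. The aggregate of $u$ is
at most $x(h)$. Otherwise Prover could give each child a label that is zero or
below $u$, and Refuter would have no answer. Attach to $h'$, at depth $n$, a move
answered with $h'$ whose label $x(h')$ is at most $u(h')+\eps2^{-n}$. If there is no
such move, put $x=1$ on the whole subtree of $h'$. Then $\limsup x\ge f$ on every
branch. By moving to children that minimize $u$, player~2 makes $x$ a bounded
supermartingale up to a total error $\eps$, and so guarantees $s+\eps$.

Hence the value is the supremum of the $s$ for which Prover wins ($0$ if none).
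\end{proof}

The second tool adapts Shmaya's argument for games with eventual perfect
monitoring~\cite{Shm11}, in which the players announce their mixed actions.

\begin{lemma}\label{lem:det}
If all environments have the same objective $\varphi$, then $\lval_G=\uval_G$.
\end{lemma}

\begin{proof}
Fix a state and a prior. First let $\varphi$ be closed. Then it is the intersection
of decreasing sets $\varphi_n$ that depend on the first $n$ rounds only. Each
$\varphi_n$ defines a finite game, with a value $v_n$ and optimal strategies. The
upper value of $\varphi$ is at most $\inf_nv_n$. A pointwise limit of a subsequence
of the optimal strategies of player~1 guarantees $\inf_nv_n$ for every $\varphi_n$,
hence for $\varphi$. So closed objectives have a value.

Now let $\varphi$ be Borel and $\eps>0$. A \emph{prescription} gives a mixed action
to each type of a player. For each round $n\ge1$, fix for both players a finite set
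of prescriptions that is $\eps2^{-n}$-dense in total variation. Consider the tree
game in which, in round $n$, each player in turn announces a prescription from this
set. Chance then draws $(a,b,c,q')$ according to the prescriptions, the transition
functions, and the posterior on $E$ that results from the earlier announcements and
draws. The payoff is $1$ if the colors form a word of $\varphi$, and $0$ otherwise.

Let $v$ and $t$ be given by Theorem~\ref{thm:martin}. The branches on which $t$
never drops below $\eps$ form a compact set. Their color sequences thus form a
closed set $F$, and $F\subseteq\varphi$. By maximizing $t$, player~1 has a pure
strategy that ensures $F$ with probability at least $v-2\eps$.

Take an $\eps$-optimal strategy of player~2 in $G$ for the objective $F$. Move its
prescriptions into the finite sets, which costs at most $\eps$, and play it in the
tree game against the pure strategy above. The announcements of player~1 are then
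functions of the history of $G$, so they form a strategy in $G$ that induces the
same law on colors. Hence the value of $F$ in $G$ is at least $v-4\eps$, and so is
the lower value of $\varphi$. Symmetrically, the upper value is at most $v+4\eps$.
\end{proof}

\section{Removing Private Information}\label{sec:private}

From now on, objectives are prefix-independent.

\subsection{Example}

Let $E=\{0,1\}$, and suppose that player~1 knows $e$ and plays action $e$ with
probability $\frac12+\eta$ in each round. One round moves the belief of player~2 by
about $\eta$. He needs about $\eta^{-2}$ rounds to learn $e$, during which his belief
travels a total distance of about $\eta^{-1}$. Since the strategy chooses $\eta$, we
cannot bound the accumulated error of rounding this belief to a fixed grid.

We would like player~1 to hold back such small leaks and release them later in one
piece. The obstacle is that her action also influences the next state, and
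different states value a shift of the belief differently. We show that, where the
approximation is worst, the states split into two groups. Those of the first group
all value small shifts in almost the same way. A visit to the second group already
gains enough to pay for the delay.

\subsection{Lotteries}

A \emph{lottery} of player~1 is a finitely supported distribution $\mu$ of a pair
$(a,\ell)$, where $a\in A$ and $\ell\ge0$ is a $1$-measurable vector with
$\ex[\ell]=\one$. In environment $e$, it is executed by drawing $(a,\ell)$ with
probability $\mu(a,\ell)\ell_e$. Thus $\ell$ is the likelihood of the draw. Lotteries
of player~2 are defined likewise.

An \emph{$N$-lottery} uses only vectors with entries in
$\{0,\frac1N,\frac2N,\dots,2m\}$. The \emph{random rounding} of a $k$-measurable
vector with entries in $[0,2m]$ replaces its value on each type by an adjacent
multiple of $1/N$, so as to preserve the expectation. It leaves $\one$ unchanged.

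The $N$-lotteries of each player form a polytope. We define a symmetric game $G_N$
with states $Q$, whose actions are the vertices of these two polytopes. From $q$,
under actions $\mu$ and $\nu$ in environment $e$, it emits the color
$(c,a,\ell,b,\ell')$ and moves to $q'$ with probability
\[
\mu(a,\ell)\ell_e\cdot\nu(b,\ell')\ell'_e\cdot\delta_e(q,a,b)(c,q').
\]
The objective reads only $c$. So in $G_N$ nobody knows anything about the
environment, and a referee executes the lotteries. We write
$V=\lval_G$ and $W=\Val_{G_N}$.

\begin{lemma}\label{lem:concave}
If $Z,Z'\ge0$ are $1$-measurable, $\lambda\in[0,1]$, and
$\lambda Z+(1-\lambda)Z'=\one$, then
\[
\lambda W(q,wZ)+(1-\lambda)W(q,wZ')\le W(q,w)+|w|/N.
\]
\end{lemma}

\begin{proof}
For a lottery $\mu$ of player~1, let
\[
R(w,\mu)=\min_\nu\sum\mu(a,\ell)\,\nu(b,\ell')\,
W\big(q',\,w\,\ell\,\ell'\,\delta(q,a,b)(c,q')\big),
\]
where $\nu$ ranges over the actions of player~2 in $G_N$ and the sum is over all
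outcomes. As $G_N$ is symmetric and $\varphi$ is prefix-independent, splitting off
the first round shows that $W(q,w)$ is the maximum of $R(w,\mu)$ over
$N$-lotteries.

Let $\mu,\mu'$ be maximizers for $wZ$ and $wZ'$. Define a lottery $\mu''$ as follows.
With probability $\lambda$, draw $(a,\ell)$ from $\mu$ and output $(a,Z\ell)$.
Otherwise draw $(a,\ell)$ from $\mu'$ and output $(a,Z'\ell)$. Then $R(w,\mu'')$ is at
least the left-hand side of the claim. Discard the zero vectors of $\mu''$, divide
every other vector by its average entry, and multiply its probability by that
average. This gives a lottery with entries at most $m$, and does not change $R$, by
homogeneity. Random rounding now yields an $N$-lottery and changes $R$ by at most
$|w|/N$.
\end{proof}

\myparagraph{Parameters}
Let $\theta$ be the inverse of an integer, with $\theta\le\frac14$,
$\theta\le\frac1m$, and $\theta$ at most the separation of $G$. Put
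\[
\kappa=\theta^K,\qquad N=\kappa^{-8|Q|},
\]
where the integer $K$ is a large absolute constant. We write $\Ot(x)$ for a quantity
that is at most $\theta^{-c}x$, and $\Om(x)$ for one that is at least $\theta^{c}x$.
Here $c$ is an absolute constant that does not depend on $K$. Numerical factors and
powers of $m$ are absorbed by this notation. It is used finitely many times, and we
choose $K$ so large that $\Ot(\kappa x)-\Om(x)\le-\Om(x)\le-\kappa x$ in each use.

Our goal is the inequality
\begin{equation}\label{eq:goal}
V(q,p)\le W(q,p)+4m\theta\qquad\text{for all }q\in Q,\ p\in\D(E).
\end{equation}

\subsection{An Extremal Pair of Beliefs}

Define
\[
\Phi(w)=\Big(\sum_e\sqrt{w_e}\Big)^2,\qquad
\hel(v,w)=\sum_e(\sqrt{v_e}-\sqrt{w_e})^2 .
\]
The function $\Phi$ measures the remaining uncertainty, and $\Phi(w)\le m|w|$. For
$x,y\ge0$ we have $x-y=(\sqrt x-\sqrt y)^2+2\sqrt y(\sqrt x-\sqrt y)$, and therefore
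\begin{equation}\label{eq:elem}
x-y\le(\sqrt x-\sqrt y)^2/\theta+2\theta y .
\end{equation}
Let $M$ be the supremum of
\[
V(q,v)-W(q,w)-\theta\,\Phi(w)-\hel(v,w)/\theta
\]
over $q\in Q$, $v\ge0$ and $w\in\D(E)$. If $M\le3\theta$, then taking $v=w$
gives~\eqref{eq:goal}. \emph{We assume that $M>3\theta$ and derive a contradiction.}

Since $\hel(v,w)\ge(\sqrt{|v|}-1)^2$, the expression is negative when $|v|>4$. So $M$
is attained at some $(q_0,v,w)$ with $|v|\le4$, which we now fix. By homogeneity, for
all $q$ and all $v',w'\ge0$,
\begin{equation}\label{eq:ext}
V(q,v')-W(q,w')\le F(v',w'):=M|w'|+\theta\,\Phi(w')+\hel(v',w')/\theta ,
\end{equation}
with equality at $(q_0,v,w)$.

\begin{lemma}\label{lem:support}
For each $e$, either $v_e=w_e=0$ or $\sqrt{w_e}\ge\theta/2$.
\end{lemma}

\begin{proof}
Set $v_e$ and $w_e$ to zero. The left side of~\eqref{eq:ext} decreases by at most
$v_e$, and the right side by at least
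$\theta\sqrt{w_e}+(\sqrt{v_e}-\sqrt{w_e})^2/\theta$. So the latter quantity is at most
$v_e$. If $w_e=0$, this forces $v_e=0$. Otherwise~\eqref{eq:elem} gives
$\theta\sqrt{w_e}\le(1+2\theta)w_e\le2w_e$.
\end{proof}

In the rest of the argument, vectors are indexed by the support $S$ of $w$. When a
$k$-measurable vector is needed on all of $E$, it is extended by $1$ on the types
that do not meet $S$. From $2\sqrt{xy}=x+y-(\sqrt x-\sqrt y)^2$ we get, for $X,Y\ge0$,
\[
F(vX,wY)=L_1(X)+L_2(Y)+\mis(X,Y)-\gain(Y),
\]
where $L_1$ and $L_2$ are linear and
\[
\mis(X,Y)=\frac1\theta\sum_e\sqrt{v_ew_e}\,\big(\sqrt{X_e}-\sqrt{Y_e}\big)^2,\qquad
\gain(Y)=\frac\theta2\sum_{e,f}\sqrt{w_ew_f}\,\big(\sqrt{Y_e}-\sqrt{Y_f}\big)^2 .
\]
The function $\gain$ is convex. By Lemma~\ref{lem:support} and $|v|\le4$,
\begin{equation}\label{eq:sizes}
\mis(X,Y)=\Ot\big(\|\sqrt X-\sqrt Y\|^2\big),\qquad
\gain(Y)=\Om\big(\osc(Y)^2\big)\ \text{ if }\|Y\|\le8m^3 .
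\end{equation}
We remove the linear parts by putting
\[
\hV(q,X)=V(q,vX)-L_1(X),\qquad \hW(q,Y)=W(q,wY)+L_2(Y),
\]
and $\Delta(q,X,Y)=\hV(q,X)-\hW(q,Y)$. Then~\eqref{eq:ext} reads
\begin{equation}\label{eq:key}
\Delta(q,X,Y)\le\mis(X,Y)-\gain(Y),\qquad\Delta(q_0,\one,\one)=0 .
\end{equation}

\myparagraph{Choosing a Scale}
The \emph{radius} of a pair $(X,Y)$ is $\max(\|X-\one\|,\|Y-\one\|)$. A state $q$ is
\emph{$s$-tight} if $\Delta(q,X,Y)\ge-s^2$ for some pair of radius at most $s$. For
$i=0,\dots,|Q|$, the sets of $\kappa^{4i}$-tight states decrease and contain $q_0$. So
two consecutive ones are equal, say for $i$ and $i+1$. Put $r_j=\kappa^{4i+j}$ for
$j=0,\dots,4$. Then
\[
\text{every $r_0$-tight state is $r_4$-tight,}\qquad\text{and}\qquad 1/N\le r_4^2 .
\]

A pair $(X,Y)$ is \emph{balanced} if $X$ is $1$-measurable, $Y$ is $2$-measurable, and
both have average entry $1$. Such pairs will record the leaks that have been held
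back. For them we can remove the term $\mis$ from~\eqref{eq:key}.

\begin{lemma}\label{lem:exit}
Let $(X,Y)$ be balanced, with radius $d\le2r_1$. If $q$ is not $r_0$-tight, or if
$d\ge r_3$, then $\Delta(q,X,Y)\le-r_4^2$.
\end{lemma}

\begin{proof}
If $q$ is not $r_0$-tight, the claim follows from $2r_1\le r_0$. Otherwise $q$ is
$s$-tight for $s=r_4$, and $d\ge r_3$. Let $(X^*,Y^*)$ witness the tightness. We omit
$q$ and put $u=\hV(X^*)$, so that $\hW(Y^*)\le u+s^2$. Let $\lambda=s/d\le\kappa$ and
\[
X^-=\one-\lambda(X-\one),\qquad Y^-=\one-\lambda(Y-\one).
\]
These two vectors are within $s$ of $\one$. We have
$\lambda X+X^-=\lambda Y+Y^-=(1+\lambda)\one$ and $s^2/\lambda=sd$. Each term $\mis$ below
compares two vectors at distance $\Ot(s)$ with entries at least $\frac12$, so it is
$\Ot(s^2)$.

By~\eqref{eq:key}, $\hW(Y^*X^-)\ge u-\mis(X^*,Y^*X^-)$. Lemma~\ref{lem:concave}, applied
to the weights $wY^*$, gives
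\[
\lambda\hW(Y^*X)\le(1+\lambda)\hW(Y^*)-\hW(Y^*X^-)+\Ot(s^2)\le\lambda u+\Ot(s^2).
\]
Using~\eqref{eq:key} again,
\[
\hV(X)\le\hW(Y^*X)+\mis(X,Y^*X)-\gain(Y^*X)\le u+\Ot(sd)-\gain(Y^*X).
\]
Similarly, $\hV(X^*Y^-)\le\hW(Y^*)+\mis(X^*Y^-,Y^*)\le u+\Ot(s^2)$. The convexity in
Lemma~\ref{lem:basic} gives
\[
\lambda\hV(X^*Y)\ge(1+\lambda)u-\hV(X^*Y^-)\ge\lambda u-\Ot(s^2),
\]
and so
\[
\hW(Y)\ge\hV(X^*Y)-\mis(X^*Y,Y)+\gain(Y)\ge u-\Ot(sd)+\gain(Y).
\]
Subtracting, $\Delta(q,X,Y)\le\Ot(\kappa d^2)-\gain(Y^*X)-\gain(Y)$.

The oscillation of a vector with average $1$ is at least its distance to $\one$.
Hence $\osc(Y)\ge d$ or $\osc(Y^*X)\ge d-4s\ge d/2$. By~\eqref{eq:sizes},
$\Delta(q,X,Y)\le-\Om(d^2)\le-r_4^2$.
\end{proof}

\subsection{Coupling the Two Games}

Fix $\zeta>0$. Let $\sigma$ be a strategy of player~1 in $G$ that guarantees
$V(q_0,v)-\zeta$ for the weights $v$. Let $\tau$ be a strategy of player~2 in $G_N$
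that guarantees $W(q_0,w)+\zeta$ for the weights $w$. We play them against each other.

We define a random process, under a reference probability $\pr$. It builds a history
of $G$ and a history of $G_N$, both from $q_0$, with the same states and the same
symbols $a,b,c$. It also maintains vectors $X$ and $Y$, initially $\one$, which are the
likelihoods of the process in $G$ and in $G_N$. As long as the process runs, $(X,Y)$ is
balanced and has radius below $r_3$. A round from $(q,X,Y)$ has three steps, and
expectations in their description are conditional on the past.

\myparagraph{Draws}
Let $\alpha_e\in\D(A)$ be the mixed action of $\sigma$ in environment $e$. Let
$\beta_e$ be the law in environment $e$ of the triple $o=(\nu,b,\ell')$, which consists
of the action chosen by $\tau$ and its outcome. Draw $a$ from
$\bar\alpha=\frac1{|S|}\sum_eX_e\alpha_e$. Independently, draw $o$ from
$\bar\beta=\frac1{|S|}\sum_eY_e\beta_e$. We call these the draws of players~1 and~2.
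Then draw $(c,q')$ from $\bar\delta=\frac1{|S|}\sum_e\delta_e(q,a,b)$. Put
\[
\ell_1=\Big(\frac{\alpha_e(a)}{\bar\alpha(a)}\Big)_{e},\qquad
\ell_2=\Big(\frac{\beta_e(o)}{\bar\beta(o)}\Big)_{e},\qquad
\ell_0=\Big(\frac{\delta_e(q,a,b)(c,q')}{\bar\delta(c,q')}\Big)_{e}.
\]
For $k=1,2$, the vector $\ell_k$ is $k$-measurable, with mean $\one$ and entries at most
$2m$. Both $X\ell_1$ and $Y\ell_2$ have average entry $1$. So $1$ lies between the extreme
entries of $\ell_k$, and $\osc(\ell_k)\ge\|\ell_k-\one\|$. The vector $\ell_0$ has entries at
most $m$, and has mean $\one$ given the draws of the players.

\myparagraph{Surrogates}
We define a vector $\tilde\ell_k$ that stands for $\ell_k$ in the other game. The round
is \emph{noisy} if $\ex\|\ell_k-\one\|^2>r_2^2$ for some $k$. In that case both players are
\emph{flagged}, and $\tilde\ell_k=\ell_k$ for $k=1,2$.

If the round is not noisy, call the draw of player $k$ \emph{large} if
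$\|\ell_k-\one\|>r_1$, and let
\[
g_k=\ex\big[\|\ell_k-\one\|^2\,\ind{\rm large}\big],\qquad
\pi_k=\frac{g_k}{r_1r_2},\qquad
\xi_k=\ex\big[(\one-\ell_k)\,\ind{\rm large}\big].
\]
Then $\pi_k\le\kappa$, $\pr(\text{large})\le\kappa\pi_k$, and $\|\xi_k\|\le\pi_kr_2$.
\begin{itemize}
\item If the draw is large, player $k$ is flagged and $\tilde\ell_k=\ell_k$.
\item Otherwise, toss a fresh coin with success probability
$\pi_k/\pr(\text{not large})$. On success, player $k$ is flagged and
$\tilde\ell_k=\one+\xi_k/\pi_k$. On failure, $\tilde\ell_k=\one$.
\end{itemize}
The coin turns the drift that compensates large draws into a rare jump of size at
most $r_2$.

Finally, in every round, replace $\tilde\ell_1$ by its random rounding. In all cases
$\tilde\ell_k$ is $k$-measurable and has mean $\one$, and the variables of the two players
are independent.

\myparagraph{Update}
Extend the history of $G$ by $(a,b,c,q')$. The law of $(a,\tilde\ell_1)$ is an
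$N$-lottery. Write it as a mixture of vertices, and draw a vertex $\mu$ from its
conditional law given $(a,\tilde\ell_1)$. Extend the history of $G_N$ by the actions
$\mu,\nu$, the color $(c,a,\tilde\ell_1,b,\ell')$, and the state $q'$. The new vectors are
\[
X'=X\ell_1\tilde\ell_2\ell_0,\qquad Y'=Y\tilde\ell_1\ell_2\ell_0 .
\]

The round is \emph{revealing} if a player is flagged, or if the distributions
$\delta_e(q,a,b)$ for $e\in S$ are not all equal. If it is not revealing, then
$(X',Y')=(X\ell_1,Y\ell_2)$ is balanced and has radius at most $2r_1$. The process stops
after the first round $T$ that is revealing, or leads to a state that is not
$r_0$-tight, or leads to a pair of radius at least $r_3$.

The stopped vectors are bounded martingales. Let $X_T,Y_T$ be their final values,
which are their limits if $T=\infty$. Put
\[
\Delta_T=\begin{cases}
\Delta(q_T,X_T,Y_T)&\text{if }T<\infty,\\
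(|vX_T|-|wY_T|)\,\ind\varphi-L_1(X_T)-L_2(Y_T)&\text{if }T=\infty.
\end{cases}
\]

\begin{lemma}\label{lem:lower}
$\ex[\Delta_T]\ge-4\zeta$.
\end{lemma}

\begin{proof}
For $e\in S$, consider the probability measure with density $(X_T)_e$ with respect to
$\pr$. It multiplies the conditional law of each round by
$(\ell_1\tilde\ell_2\ell_0)_e$. Under it, $a$ has law $\alpha_e$. Independently, the variables
of player~2 have a law that depends on $e$ only through his type. The pair $(c,q')$ has
law $\delta_e(q,a,b)$. The remaining variables of player~1 have, given $a$, a law that
does not depend on $e$.

So this measure describes the play of $G$ in environment $e$ when player~1 follows
$\sigma$ and player~2 privately simulates the process. At time $T$, let player~2 switch
to a $\zeta$-best reply to the continuation of $\sigma$ for the weights $vX_T$. By
prefix-independence,
\[
V(q_0,v)-2\zeta\le
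\ex\big[\ind{T<\infty}V(q_T,vX_T)+\ind{T=\infty}\,|vX_T|\,\ind\varphi\big].
\]

Now take the density $(Y_T)_e$. It multiplies the law of each round by
$(\tilde\ell_1\ell_2\ell_0)_e$. The triple $(\mu,a,\tilde\ell_1)$ is then distributed as in
environment $e$ of $G_N$ when player~1 plays the chosen mixture of vertices. The draw
$o$ has law $\beta_e$, and $(c,q')$ has law $\delta_e(q,a,b)$. Given these public
variables, the other variables have a law that does not depend on $e$. So player~1 can
simulate the process in $G_N$ against $\tau$, and switch to a $\zeta$-best reply at time
$T$. This gives
\[
W(q_0,w)+2\zeta\ge
\ex\big[\ind{T<\infty}W(q_T,wY_T)+\ind{T=\infty}\,|wY_T|\,\ind\varphi\big].
\]
Subtract the two inequalities, and use
$\ex[L_1(X_T)+L_2(Y_T)]=L_1(\one)+L_2(\one)=V(q_0,v)-W(q_0,w)$.
\end{proof}

\begin{lemma}\label{lem:upper}
$\ex[\Delta_T]\le-r_4^2$.
\end{lemma}

\begin{proof}
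Suppose that $T=\infty$. By~\eqref{eq:elem} and $M>3\theta$,
\[
(|vX_T|-|wY_T|)\,\ind\varphi\le\hel(vX_T,wY_T)/\theta+2\theta|wY_T|
\le F(vX_T,wY_T)-\theta|wY_T| .
\]
The final radius is at most $r_3$, so $\Delta_T\le\Ot(r_3^2)-\theta/2\le-r_4^2$. If $T$ is
finite and the last round is not revealing, then $\Delta_T\le-r_4^2$ by
Lemma~\ref{lem:exit}. By~\eqref{eq:key}, it remains to prove that in every round,
conditionally on the past,
\begin{equation}\label{eq:round}
\ex\big[(\mis(X',Y')-\gain(Y'))\,\ind{\rm revealing}\big]
\le-r_4^2\,\pr(\text{revealing}).
\end{equation}

We use two estimates. Let $z_k=\|\sqrt{\ell_k}-\sqrt{\tilde\ell_k}\|^2$. All factors of $X'$
and $Y'$ have entries at most $2m$, so~\eqref{eq:sizes} gives
\begin{equation}\label{eq:mis}
\mis(X',Y')=\Ot(r_3^2+z_1+z_2).
\end{equation}
Next, suppose that the round is noisy or that the draw of player $k$ is large. Given
this draw, $Y'$ has mean $Y\ell_k$. Moreover
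$\osc(Y\ell_k)\ge\|\ell_k-\one\|-\Ot(r_3)$. Jensen's inequality and~\eqref{eq:sizes} give
\begin{equation}\label{eq:gain}
\ex[\gain(Y')\mid\text{draw of }k]\ge\gain(Y\ell_k)
\ge\Om(\|\ell_k-\one\|^2)-\Ot(r_3^2).
\end{equation}

\emph{Noisy rounds.} The round is surely revealing, and $z_1,z_2\le1/N$. The left side
of~\eqref{eq:round} is thus at most $\Ot(r_3^2)-\Om(r_2^2)\le-r_4^2$.

\emph{Other rounds, when a player is flagged.} We have $z_k\le1/N$ on a large draw, and
$z_k=\Ot(\|\ell_k-\one\|^2+r_2^2)$ otherwise. Hence $\ex[z_k]=\Ot(r_2^2)$. Let $F_k$ be the
event that player $k$ is flagged, so that $\pr(F_k)\le2\pi_k$. Given that the draw is
not large, the coin is independent of it. Therefore
$\ex[z_k\ind{F_k}]=\Ot(\pi_kr_2^2)$. By~\eqref{eq:mis} and the independence of the two
players,
\[
\ex[\mis(X',Y')\,\ind{F_k}]=\Ot(\pi_kr_2^2)=\Ot(\kappa g_k).
\]
On a large draw we have $r_3\le\kappa^2\|\ell_k-\one\|$, so~\eqref{eq:gain} gives
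$\ex[\gain(Y')\,\ind{F_k}]=\Om(g_k)$. Since $\mis$ and $\gain$ are nonnegative, the event
$F_1\cup F_2$ contributes to the left side of~\eqref{eq:round} at most
\[
\Ot\big(\kappa(g_1+g_2)\big)-\Om\big(\max(g_1,g_2)\big)
\le-\Om\big(r_1r_2(\pi_1+\pi_2)\big)\le-r_4^2\,\pr(F_1\cup F_2).
\]

\emph{Other rounds, when nobody is flagged.} Condition on draws and coins for which
nobody is flagged and the distributions $\delta_e(q,a,b)$ are not all equal on $S$. Then
$z_1,z_2\le r_1^2$, so $\mis(X',Y')=\Ot(r_1^2)$. Some pair $(c,q')$ has probabilities that
differ by at least $\theta$ in two environments of $S$. It is drawn with probability at
least $\theta/m$, and then $\osc(\ell_0)\ge\theta$ and $\osc(Y')\ge\theta-\Ot(r_1)\ge\theta/2$.
The conditional expectation of $\mis-\gain$ is thus at most
$\Ot(r_1^2)-\Om(1)\le-r_4^2$. This proves~\eqref{eq:round}.
\end{proof}

\begin{theorem}\label{thm:lattice}
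For every prefix-independent objective, every state $q$ and every prior $p$,
\[
|\Val_G(q,p)-\Val_{G_N}(q,p)|\le4m\theta .
\]
\end{theorem}

\begin{proof}
The scale $r_4$ does not depend on $\zeta$, so Lemmas~\ref{lem:lower} and~\ref{lem:upper}
contradict each other for small $\zeta$. This proves~\eqref{eq:goal}. The definition of
$G_N$ treats the players alike. Exchanging them and complementing the objective thus
gives $\uval_G\ge\Val_{G_N}-4m\theta$. We conclude with Lemma~\ref{lem:det}.
\end{proof}

\section{The Gap Problem}\label{sec:gap}

\subsection{Removing the Environment}

Let $\D_n$ be the set of beliefs whose entries are multiples of $1/n$. For
$p\in\D(E)$, define $\lfloor p\rfloor\in\D_n$ by rounding all entries down and adding the
missing mass to a largest entry of $p$. That entry is at least $1/m$ and grows by at
most $m/n$. Hence
\begin{equation}\label{eq:grid}
|p-\lfloor p\rfloor|\le2m/n,\qquad\Phi(\lfloor p\rfloor)\le\Phi(p)+m^2/n .
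\end{equation}

For a symmetric game $H$, let $H^{(n)}$ be the complete-information game with states
$Q\times\D_n$ and the same actions and colors, defined as follows. From $(q,g)$ under
$(a,b)$, the pair $(c,q')$ is drawn with probability $|x|$, where
$x=g\,\delta(q,a,b)(c,q')$. The next state is $(q',\lfloor x/|x|\rfloor)$.

\begin{lemma}\label{lem:grid}
Let $H$ be symmetric with separation $\gamma$, and let $n>144m^5\theta^{-2}\gamma^{-4}$. For
every prefix-independent objective and every $(q,g)\in Q\times\D_n$,
\[
|\Val_H(q,g)-\Val_{H^{(n)}}(q,g)|\le m\theta .
\]
\end{lemma}

\begin{proof}
Let $U=\Val_H-\Val_{H^{(n)}}$, and let $(q_0,g)$ maximize $U-\theta\Phi$ on $Q\times\D_n$.
We show that $U(q_0,g)\le0$. This implies $U\le m\theta$ everywhere, and the other
inequality follows by exchanging the players.

Take $\zeta$-optimal strategies from $(q_0,g)$, for player~1 in $H$ and for player~2 in
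$H^{(n)}$. Play them against each other up to and including the first round $T$ in which
the distributions $\delta_e(q,a,b)$ are not all equal on the support of $g$. Before that
round the belief remains $g$, so the history has the same law in both games. If
$T=\infty$, the two payoffs are equal. Otherwise, let the opponent in each game switch to
a $\zeta$-best reply. With $p$ the exact belief after round $T$, we get
from~\eqref{eq:grid} and the choice of $(q_0,g)$ that
\begin{align*}
U(q_0,g)-4\zeta
&\le\ex\big[\ind{T<\infty}\big(\Val_H(q_T,p)-\Val_{H^{(n)}}(q_T,\lfloor p\rfloor)\big)\big]\\
&\le\ex\big[\ind{T<\infty}\big(U(q_0,g)-\theta\Phi(g)+\theta\Phi(p)+3m^2/n\big)\big].
\end{align*}
Condition on the history up to the actions of round $T$, and abbreviate
$\delta_e=\delta_e(q,a,b)$. Then
\[
\Phi(g)-\ex[\Phi(p)]=\frac12\sum_{e,f}\sqrt{g_eg_f}\,\hel(\delta_e,\delta_f).
\]
Choose $e$ with $g_e\ge1/m$. There is an $f$ with $g_f\ge1/n$ and $\delta_f\ne\delta_e$, and
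then $\hel(\delta_e,\delta_f)\ge\gamma^2/4$. So the displayed difference is at least
$\gamma^2/(4\sqrt{mn})$. By the choice of $n$, the number
$\eta=\theta\gamma^2/(4\sqrt{mn})-3m^2/n$ is positive. We have shown that
$U(q_0,g)-4\zeta\le\max(0,U(q_0,g)-\eta)$ for all $\zeta>0$. Hence $U(q_0,g)\le0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a game with $m$ environments whose probabilities have common denominator
$D$, and let $0<\eps<1$. In time polynomial in
\[
(|A|\,|B|)^m\cdot|C|\cdot(2mD/\eps)^{m^2|Q|}
\]
one can construct a complete-information game $G^\eps$, with states $Q\times\D_n$ for some
$n$ and with colors labelled by $C$, that has the following property. For every
prefix-independent Borel objective $\varphi\subseteq C^\omega$, every state $q$ and every
prior $p$,
\[
|\Val_G(q,p)-\Val_{G^\eps}(q,\lfloor p\rfloor)|\le\eps .
\]
\end{theorem}

\begin{proof}
Take $\theta=1/(7mD\lceil1/\eps\rceil)$. The $N$-lotteries are defined by nonnegativity and
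at most $m+1$ linear equations, with integer coefficients at most $2mN$. A vertex
therefore has support of size at most $m+1$. By Cramer's rule, its probabilities have a
common denominator $N^{O(m)}$. So the vertices can be enumerated in time polynomial in
$(|A||B|)^mN^{m^2}$, and $G_N$ has separation at least $N^{-O(m)}$.

Let $G^\eps=(G_N)^{(n)}$ with $n=N^{O(m)}$ as required by Lemma~\ref{lem:grid}. By
Theorem~\ref{thm:lattice}, Lemma~\ref{lem:grid} and~\eqref{eq:grid}, the error is at most
$4m\theta+m\theta+2m/n\le\eps$. The time bound follows from $|\D_n|\le(n+1)^m$ and
$N=\theta^{-O(|Q|)}$.
\end{proof}

\subsection{Environment-Dependent Objectives}\label{sec:hidden}

We now allow a prefix-independent objective $\varphi_e$ for each environment. For
$\rho\in C^\omega$, let $Z(\rho)=\{e\mid\rho\in\varphi_e\}$. To obtain a common objective, we
let player~1 state in every round what she expects to win. Player~2 may at any time
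stop the game and bet against the statement.

Let $\eta$ be the inverse of an integer. A \emph{claim} assigns to each type $j$ of
player~2 a number $\hat t^j\in\{0,\eta,\dots,1\}$ and a belief $\hat p^j\in\D_{2m/\eta}$. A set
$Z\subseteq E$ \emph{satisfies} the claim if $\hat t^j\le\hat p^j(Z)$ for all $j$.

The game $G^\sharp$ has the environments and types of $G$, and two additional sink states,
\textsf{win} and \textsf{lose}, each emitting its own color. Player~1 chooses an action of
$A$ together with a claim. If player~2 chooses an action of $B$, the round proceeds as in
$G$, and the claim is appended to the color. He may instead \emph{challenge} with a set
$Z\subseteq E$. In an environment $e$ of type $j$, the game then moves to \textsf{win} with
probability $(1+u)/3$, and otherwise to \textsf{lose}, where
\[
u=\ind{e\in Z}+\hat t^j-\hat p^j(Z)\in[-1,2].
\]
Player~1 wins if the play ends in \textsf{win}. She also wins if there is no challenge
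and $Z(\rho)$ satisfies all but finitely many claims, where $\rho$ is the sequence of colors
of $G$. This objective is prefix-independent and common to all environments.

\begin{lemma}\label{lem:claims}
For all $q$ and all priors $p$,
\[
\lval_G(q,p)-6\eta\le3\Val_{G^\sharp}(q,p)-1\le\lval_G(q,p).
\]
\end{lemma}

\begin{proof}
Give the score $2$ to a win and $-1$ to a loss. The middle term is the value of the score,
and a challenge has expected score $u$.

\emph{First inequality.} Let $\sigma$ guarantee $\lval_G(q,p)-\eta$. For a type $j$ of
player~2 with positive prior probability, let $p^j(h)$ be the posterior on $E$ given $j$
and the history $h$, under $\sigma$. It does not depend on the strategy of player~2. After
an outcome of probability zero, we leave it unchanged.

Against $\sigma$, type $j$ faces a tree game in which he chooses $b$, and chance chooses
$(a,c,q')$ according to $p^j(h)$, $\sigma$ and the transition functions. Give it the payoff
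$\liminf_np^j(h_n)(Z(\rho))$. By martingale convergence, the expectation of this payoff is
the probability, given $j$, that the objective of the true environment holds. Let $t^j$
be the map of Theorem~\ref{thm:martin} for precision $\eta$. The average of
$t^j(\mathrm{root})$ over the types is at least $\lval_G(q,p)-2\eta$.

In $G^\sharp$, player~1 follows $\sigma$. At history $h$ she claims
$\hat p^j=\lfloor p^j(h)\rfloor$, and the number $\max(0,t^j(h)-2\eta)$ rounded down to a
multiple of $\eta$. For types of prior probability zero she claims $\hat t^j=0$. These claims
depend only on the public history. On every play without challenge and for every $j$, for
all large $n$,
\[
t^j(h_n)\le p^j(h_n)(Z(\rho))+\eta\le\lfloor p^j(h_n)\rfloor(Z(\rho))+2\eta ,
\]
so the score is $2$. A challenge $Z$ by type $j$ at $h$ has expected score
$p^j(h)(Z)+\hat t^j-\hat p^j(Z)\ge t^j(h)-4\eta$. Since $t^j$ is a bounded submartingale, the
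expected score against type $j$ is at least $t^j(\mathrm{root})-4\eta$.

\emph{Second inequality.} Fix a strategy of player~1 in $G^\sharp$, and $\zeta>0$. Keeping the
claims private turns it into a strategy in $G$. Let $\tau$ be a $\zeta$-best reply to the
latter. Consider the play of $G^\sharp$ in which player~2 follows $\tau$ and never challenges,
and let $\Gamma$ be the event that player~1 wins it.

Both $\ind\Gamma$ and $Z(\rho)$ are Borel functions of the public play. So for large $n$ there
are predictions of them, based on the first $n$ rounds, such that the following holds with
probability at least $1-\zeta$: both predictions are correct, and if $\Gamma$ holds then
$Z(\rho)$ satisfies the claim of round $n+1$.

Let player~2 follow $\tau$, except that if he predicts $\Gamma$, he challenges in round $n+1$
with the predicted set. Couple this play with the one without challenge. Outside an event
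of probability $\zeta$, either he challenges and $u\le\ind{e\in Z(\rho)}$, or he does not and
the score is $-1$. The expected score is thus at most
$\pr(\rho\in\varphi_e)+2\zeta\le\lval_G(q,p)+3\zeta$.
\end{proof}

\begin{lemma}\label{lem:lar}
If all $\varphi_e$ are parity objectives, then the objective of $G^\sharp$ is recognized by a
deterministic parity automaton with $O(|C|!\,2^{|C|})$ states.
\end{lemma}

\begin{proof}
The colors of the sinks lead to an accepting and a rejecting sink. For the other colors we
use a latest appearance record~\cite{GH82}. A state is an ordering of $C$ with one bit per
position. Let $Z_i$ be the set of environments whose objective holds when the colors seen
infinitely often are the first $i$ colors of the ordering. On reading a color $c$ with a
claim, let $i$ be the position of $c$, and move $c$ to the front. Set the bit of every
position $i'$ such that $Z_{i'}$ does not satisfy the claim. Then output the priority $2i$
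plus the bit of position $i$, and clear that bit.

Let $i^*$ be the number of colors seen infinitely often. Eventually these colors occupy the
first $i^*$ positions, so that $Z_{i^*}=Z(\rho)$ and always $i\le i^*$. Moreover $i=i^*$
infinitely often. The largest recurring priority is therefore $2i^*+1$ if infinitely many
claims are not satisfied by $Z(\rho)$, and $2i^*$ otherwise.
\end{proof}

\subsection{Approximation Algorithm}

The worst-case value reduces to lower values, as Bordais and Raskin showed for
MEMDPs~\cite{BR26}.

\begin{lemma}\label{lem:worst}
The worst-case value of $G$ from $q$ is $\min_{p\in\D(E)}\lval_{G'}(q,p)$, where $G'$ is
obtained from $G$ by telling player~2 the environment.
\end{lemma}

\begin{proof}
Let $P$ be the set of vectors $x$ for which some $\sigma$ satisfies
$x_e\le\inf_\tau\pr^{\sigma,\tau}_{q,e}(\varphi_e)$ for all $e$. It is downward closed, and it is
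convex because player~1 can mix strategies. The worst-case value is
$s=\sup\{s'\mid s'\one\in P\}$, and $\lval_{G'}(q,p)=\sup_{x\in P}\sum_ep_ex_e\ge s$. The point
$s\one$ lies on the boundary of $P$. A supporting hyperplane at this point has a nonnegative
normal, which gives a prior $p$ with $\lval_{G'}(q,p)=s$.
\end{proof}

We use the following result of Asadi, Chatterjee, Saona and Svoboda~\cite{ACSS24}. Given a
complete-information concurrent game with rational probabilities and a parity objective on
states, approximating its value within a given additive error is in TFNP[NP]. In particular
it can be done in polynomial space.

\myparagraph{Algorithm Overview}
Suppose that we want the lower value within $\eps$. We build $G^\sharp$ with
$1/\eta=\lceil12/\eps\rceil$. It has exponentially many actions and colors, but only $|Q|+2$
states and $m$ environments, and its probabilities have a common denominator of polynomial
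bit length. So Theorem~\ref{thm:main}, applied with precision $\eps/12$, yields a
complete-information game of exponential size in exponential time. We take its product with
the automaton of Lemma~\ref{lem:lar}, and store the last color and priority in the state. We
then approximate the value of the resulting parity game within $\eps/12$, and apply the map
$x\mapsto3x-1$. By Lemma~\ref{lem:claims}, the total error is at most $\eps$. With a common
objective, the detour through $G^\sharp$ is not needed.

For the upper value, we exchange the players and complement the objectives. For the
worst-case value, we apply the construction to $G'$ and minimize over the exponentially many
beliefs of $\D_n$, using Lemma~\ref{lem:worst}. An approximation within $\eps/3$ decides the
gap problem.

\begin{theorem}\label{thm:gap}
The gap problem for the lower, upper and worst-case values of multiple-environment games is
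in EXPSPACE, for arbitrary private information of both players and an arbitrary parity
objective in each environment.
\end{theorem}

\end{document}
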